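\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\BB}{\mathcal B}
\newcommand{\ee}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Mobility edges in higher dimensions]{Exact mobility edges in two and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all three types of mobility edge (ME) occur, at explicit energies, for nearest-neighbor quasiperiodic Schr\"odinger operators on $\Z^2$. The operator has hoppings $t_1\le t_2$ and a Maryland potential supported on $(2\Z)^2$, and its spectrum is $\R$. For a dense set of Diophantine frequencies, every coupling and almost every phase, the spectrum is purely absolutely continuous for $|E|<2t_1$, purely singular continuous for $2t_1<|E|<2t_2$, and Anderson localized for $|E|>2t_2$. The last two statements also hold for almost every frequency. For a striped version on $\Z^d$, $d\ge2$, and almost every frequency, the energies $\pm2(d-1)$ separate localization from purely continuous spectrum. The proof is based on a duality with weighted shifts whose weights develop singularities at the MEs.
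\end{abstract}
\maketitle

\section{Introduction}
The Anderson transition \cite{An} takes place at a \emph{mobility edge} (ME), an energy at which the states of a disordered system cease to be localized. Quasiperiodic systems can carry localized, extended and critical states, which correspond to pure point, absolutely continuous and singular continuous spectrum. Following Wang and Zhou \cite{WZ}, we therefore distinguish three kinds of edges:
\begin{itemize}
\item Type I ME: between absolutely continuous spectrum and Anderson localization.
\item Type II ME: between singular continuous spectrum and Anderson localization.
\item Type III ME: between singular continuous and absolutely continuous spectrum.
\end{itemize}
Here Anderson localization means pure point spectrum with exponentially decaying eigenfunctions.

In dimension one, each type has been located exactly in some model \cite{WXYZZ,WZ}. These results rest on transfer matrices and Avila's global theory \cite{Av}, which are not available on $\Z^d$ for $d\ge2$. Can an ME be located exactly in higher dimensions? Is there one mechanism that produces all three types? We answer both questions affirmatively.

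\subsection{Main results}
Let $[\Delta u](n)=\sum_{i=1}^dt_i\big(u(n+\ee_i)+u(n-\ee_i)\big)$ on $\ell^2(\Z^d)$. For a sublattice $\Lambda=\kappa\Z^d$, a coupling $\lambda>0$ and a frequency $\alpha\in\T^d$, the \emph{mosaic Maryland model} is
\begin{equation}\label{model}
\HH_\theta=\Delta+V,\qquad
V(n)=\begin{cases}\lambda\tan\pi(\theta+\ip m\alpha),&n=\kappa m\in\Lambda,\\0,&n\notin\Lambda.\end{cases}
\end{equation}
We always exclude the countably many $\theta\in\T$ for which $V$ is undefined. We consider two geometries.
\begin{itemize}
\item The \emph{square model}: $d=2$, $\kappa m=(2m_1,2m_2)$ and $0<t_1\le t_2$. Put $E_c=2t_2$.
\item The \emph{striped model}: $d\ge2$, $\kappa m=(2m_1,m_2,\dots,m_d)$ and all $t_i=1$. Put $E_c=2(d-1)$.
\end{itemize}
We write $\alpha\in DC$ if $\|\ip n\alpha\|\ge\gamma|n|^{-\sigma}$ for some $\gamma,\sigma>0$ and all $n\ne0$, where $\|\cdot\|$ is the distance to $\Z$. Definition \ref{defY} describes, in terms of continued fractions, a dense uncountable set $\YY\subset DC$ in $\T^2$. In all the theorems below $\sigma(\HH_\theta)=\R$, so the edges are interior points of the spectrum.

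\subsubsection{Type I ME}
In dimension one, exact Type I MEs were proved in \cite{WXYZZ} for the generalized Aubry--Andr\'e model and for the mosaic model of \cite{mosaic}. In higher dimensions, exact edges have been proposed and observed in the physics literature on decorated lattices \cite{Lieb,ZLL,Wu}. For the Anderson model, recent preprints establish absolutely continuous spectrum at weak disorder in $d\ge3$ \cite{OA3} and pure point spectrum at every disorder in $d=2$ \cite{OA2}. For the Maryland model itself, where $\Lambda=\Z^d$, all states are localized when $\alpha\in DC$ \cite{GFP,FP,Si}. Removing the potential from three quarters of the sites changes this.

\begin{theorem}\label{thmI}
Consider the square model with $t_1=t_2=1$. Let $\alpha\in\YY$ and $\lambda>0$. For almost every $\theta$:
\begin{itemize}
\item $\HH_\theta$ has purely absolutely continuous spectrum in $(-2,2)$.
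\item $\HH_\theta$ has Anderson localization in $\R\setminus[-2,2]$.
\end{itemize}
\end{theorem}

\subsubsection{Type II ME}
The one-dimensional Maryland model and its mosaic version have Type II MEs only at Liouville frequencies \cite{JL,HX}. At Diophantine frequencies, an exact Type II ME was proved in \cite{WZ} for a chain with vanishing hoppings, introduced in \cite{ZWPZL}. In the plane, constant hoppings suffice.

\begin{theorem}\label{thmII}
Let $d=2$ and $\lambda>0$. For almost every $\alpha\in\T^2$ and almost every $\theta$:
\begin{itemize}
\item The striped model has purely singular continuous spectrum in $(-2,2)$ and Anderson localization in $\R\setminus[-2,2]$.
\item The square model has purely singular continuous spectrum in $\{2t_1<|E|<2t_2\}$, no eigenvalues in $[-2t_2,2t_2]$, and Anderson localization in $\{|E|>2t_2\}$.
\end{itemize}
\end{theorem}

\subsubsection{Type III ME}
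An exact Type III ME at Diophantine frequency was obtained in \cite{WZ} for two coupled chains. All three spectral types can coexist in dimension one at Liouville frequencies \cite{GJ}. A chain with all three phases was recently analyzed by renormalization group methods in \cite{WYL}. We obtain the three phases in a single planar operator with Diophantine frequency.

\begin{theorem}\label{thmIII}
Consider the square model with $t_1<t_2$. Let $\alpha\in\YY$ and $\lambda>0$. For almost every $\theta$:
\begin{itemize}
\item $\HH_\theta$ has purely absolutely continuous spectrum in $\{|E|<2t_1\}$.
\item $\HH_\theta$ has purely singular continuous spectrum in $\{2t_1<|E|<2t_2\}$.
\item $\HH_\theta$ has Anderson localization in $\{|E|>2t_2\}$.
\end{itemize}
\end{theorem}

\subsubsection{Higher dimensions}
The transition from localized to delocalized states can be located in every dimension.

\begin{theorem}\label{thmd}
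Consider the striped model on $\Z^d$, $d\ge2$, with $\lambda>0$. For almost every $\alpha\in\T^d$ and almost every $\theta$, the operator $\HH_\theta$ has purely continuous spectrum in $\{|E|\le2(d-1)\}$ and Anderson localization in $\{|E|>2(d-1)\}$.
\end{theorem}

\begin{remark}
The potential in \eqref{model} is unbounded, and $\YY$ has Lebesgue measure zero. For almost every $\alpha$ we do not determine the type of the continuous spectrum in two cases: the square model in $\{|E|<2t_1\}$, and the striped model with $d\ge3$.
\end{remark}

\subsection{Novelty}
\subsubsection{Edges in the bulk.}
To our knowledge, these are the first rigorous exact MEs for ergodic nearest-neighbor Schr\"odinger operators on $\Z^d$, $d\geq 2$, that do not reduce to one-dimensional operators. In the surface Maryland model \cite{JM} the potential lives on a hyperplane, and the extended states are free waves away from it. Here the potential has positive density, and $\ell^2(\Lambda)$ is cyclic. So there is no invariant subspace on which $V$ vanishes.

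\subsubsection{One mechanism.}
The Cayley transform of \cite{GFP,FP,Si} turns \eqref{model} into a family of weighted shifts over $x\mapsto x+\alpha$. The weight at energy $E$ is analytic, except at the quasimomenta of Bloch waves that vanish on $\Lambda$. In the square model these are the waves $\sin(\pi n_1/2)e^{ikn_2}$, present for $|E|\le2t_2$, and $e^{ikn_1}\sin(\pi n_2/2)$, present for $|E|\le2t_1$. For $\alpha\in\YY$, the spectrum is pure point, singular continuous or absolutely continuous according as zero, one or two of these families are present. Such waves were used for random potentials on sublattices in \cite{ES,KK,HKK}, to obtain delocalization and transport bounds. Here they determine the spectral type on the whole line.

\subsection{Difficulty and ideas of the proof}
\subsubsection{Singular continuous spectrum.}
The trace class argument that excludes absolutely continuous spectrum in \cite{WZ} is one-dimensional, and there is no Denjoy--Koksma inequality on $\T^2$. When one family of waves is present, the singularities of the weight share a parabolic scaling. We find times at which the Birkhoff sums of its argument are close to trigonometric polynomials with boundedly many terms. An average over the energy then shows that correlations do not decay. For typical frequencies, eigenvalues are excluded by taking second differences, which isolate single visits to a singularity.

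\subsubsection{Absolutely continuous spectrum.}
Each family of waves shears the torus in one direction. We choose the denominators of $\alpha_1$ and $\alpha_2$ alternately, so that one of the two shears is always active. Alternating denominators are due to Yoccoz \cite{Yo}. They were used for mixing in \cite{Fa} and for Lebesgue spectrum in \cite{AFK}, with Liouville frequencies; see \cite{FFK} for Lebesgue spectrum produced by a singularity. We need a Diophantine frequency in order to keep localization. The difficulty is that the weight is discontinuous, so its Birkhoff sums are rough at scale $N^{-2/3}$, and the shear must dominate this roughness.

\subsubsection{Anderson localization.}
For $|E|>E_c$ the weight is analytic, and the classical argument for the Maryland model applies.

\section{Preliminaries}
We write $e(t)=e^{2\pi it}$, and $f_N(x)=\sum_{n=0}^{N-1}f(x+n\alpha)$ for Birkhoff sums. Constants $C,c>0$ may depend on the fixed parameters.

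\subsection{Continued fraction expansion}
If $q<q'$ are consecutive continued fraction denominators of an irrational $a$, then $\frac1{2q'}\le\|qa\|\le\frac1{q'}$, and $\|ka\|\ge\|qa\|$ for $0<|k|<q'$. Fix $\tau=1.95$. We will use
\[
\tau^2=3.8025,\qquad \tau^{-1}=0.5128\ldots,\qquad\tau^{-2}=0.2629\ldots.
\]

\begin{definition}\label{defY}
Let $\YY$ be the set of $\alpha\in\T^2$ admitting a sequence $q_1<q_2<\cdots$ as follows. The $q_j$ with $j$ odd are consecutive denominators of $\alpha_1$, those with $j$ even are consecutive denominators of $\alpha_2$, and:
\begin{itemize}
\item[(Y1)] $q_{j+1}=q_j^{\tau+o(1)}$ and $\gcd(q_j,q_{j+1})=1$.
\item[(Y2)] For large even $j$ and $N=q_{j+2}$, one has $\|N\alpha_1\|\le2/q_{j+1}$, and $\|kq_j\alpha_1\|\ge\frac14N^{-1/3}$ for $0<|k|\le N^{1/3}$.
\end{itemize}
\end{definition}
We denote the corresponding convergents by $p_j/q_j$. Condition (Y2) is needed only for the singular continuous part of Theorem \ref{thmIII}.

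\begin{lemma}\label{lemY}
The set $\YY$ is dense and uncountable. Every $\alpha\in\YY$ is Diophantine with exponent $6$, and for large $j$,
\begin{equation}\label{gridsep}
\|\ip n\alpha\|\ge\frac1{2q_jq_{j+1}}\qquad\text{for }0<|n|_\infty<q_j.
\end{equation}
For even $j$, the same bound holds for all $n\neq0$ with $|n_1|<q_{j+1}$ and $|n_2|<q_j$.
\end{lemma}

\begin{proof}
Replace the coordinates of $\alpha$ by the convergents $p_j/q_j$ and $p_{j+1}/q_{j+1}$. By coprimality, $\ip n\alpha$ becomes a non-integer with denominator $q_jq_{j+1}$. The error is at most $2/q_{j+2}=o(1/(q_jq_{j+1}))$, because $1+\tau<\tau^2$. This proves both bounds. Taking $q_{j-1}\le|n|_\infty<q_j$ and using $\tau+\tau^2<6$ gives the Diophantine condition.

For the construction we use a consequence of inclusion--exclusion: in an arithmetic progression whose difference is coprime to $m$, the gaps between terms coprime to $m$ are at most $m^{o(1)}$ steps long.

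Suppose the expansions have been chosen up to a convergent $p'/q'$ of $\alpha_1$ and a large denominator $r$ of $\alpha_2$, with $\gcd(q',r)=1$ and $q'\le r^{0.6}$. Any initial segments can be continued to this situation, by taking for $r$ a large prime. The next convergent of $\alpha_1$ is $p/q=p'/q'+\varsigma/(qq')$, where the sign $\varsigma$ is prescribed and $q$ is free in a progression with difference $q'$. Choose successively:
\begin{itemize}
\item $k=(1+o(1))r^{1+\tau^2/3-\tau}$, coprime to $q'$;
\item $s=(1+o(1))r^{\tau^2/3}$, coprime to $k$, such that $u=(srp'+\varsigma k)/q'$ is an integer;
\item $q=rs/k+O(q'r^{o(1)})$, coprime to $r$.
\end{itemize}
Then $q=(1+o(1))r^\tau$ and $\gcd(u,s)=1$. For every continuation of the expansion,
\[
\Big|r\alpha_1-\frac us\Big|\le\frac r{q^2}+\frac1{q'}\Big|\frac rq-\frac ks\Big|\le\frac{r^{1+o(1)}}{q^2}\le\frac1{2s^2}.
\]
Hence $\|lr\alpha_1\|\ge1/(2s)$ for $0<|l|<s$.

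The next denominator $N$ of $\alpha_2$ is free in a progression with difference $r$. Since $\gcd(r,q)=1$ and $rq=o(s^3)$, there are many choices with $s^3/8\le N<s^3$ and $Np\equiv1\pmod q$. For any of them, $\gcd(N,q)=1$, and $\|N\alpha_1\|\le2/q$ once the following denominator of $\alpha_1$ exceeds $N$. Continuing with $(q,N)$ in place of $(q',r)$ gives (Y1) and (Y2).
\end{proof}

\subsection{Weighted shifts}
Let $\alpha$ be rationally independent and let $S:\T^d\to\{|z|=1\}$ be measurable. Define a unitary operator on $L^2(\T^d)$ by $[Uf](x+\alpha)=S(x)f(x)$. Let $\nu$ be the spectral measure of the function $1$, so that for $N\ge0$
\[
c_N:=\int e(N\theta)\,d\nu(\theta)=\int\prod_{n=0}^{N-1}S(x+n\alpha)\,dx.
\]
The following purity law is classical, see \cite{He}.

\begin{lemma}\label{purity}
The spectrum of $U$ is pure point, purely singular continuous, or purely absolutely continuous.
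\end{lemma}
\begin{proof}
Multiplication by a character conjugates $U$ to a scalar multiple of $U$. It therefore commutes with the projections onto the three spectral subspaces. Each projection is thus multiplication by the indicator of a set. This set is invariant under the rotation, hence trivial.
\end{proof}

\begin{lemma}\label{accrit}
Suppose that for some $c>0$ and every large $M=2^k$ there is $\chi_M$ with $\|\chi_M\|_2\le1$, $\|1-\chi_M\|_2\le M^{-c}$ and $|\ip{\chi_M}{U^N\chi_M}|\le M^{-1}$ for $M\le N\le4M$. Then $U$ has purely absolutely continuous spectrum.
\end{lemma}
\begin{proof}
Let $K_M$ be the de la Vall\'ee Poussin kernel. It satisfies $\|K_M\|_1\le3$ and $0\le\widehat K_M\le1$, with $\widehat K_M(N)=1$ for $|N|\le M$ and $\widehat K_M(N)=0$ for $|N|\ge2M$. The spectral measure $\nu_M$ of $\chi_M$ satisfies $\|\nu-\nu_M\|\le2M^{-c}$ in total variation. By Parseval's identity,
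\[
\|\nu*(K_{2M}-K_M)\|_1\le12M^{-c}+\|\nu_M*(K_{2M}-K_M)\|_2\le12M^{-c}+CM^{-1/2}.
\]
So $\nu*K_{2^k}$ converges in $L^1$, and $\nu$ is absolutely continuous. Apply Lemma \ref{purity}.
\end{proof}

\section{Duality}
Throughout this section, $\alpha$ is rationally independent.

\subsection{Explicit formulas for the weight}
Let $\Pi$ be the projection onto $\ell^2(\Lambda)$. Identify $\ell^2(\Lambda)$ with $L^2(\T^d)$ by $u\mapsto\sum_m\epsilon_mu(\kappa m)e(\ip mx)$, where $\epsilon_m=(-1)^{m_1+m_2}$ in the square model and $\epsilon_m=(-1)^{m_1}$ in the striped model. Put
\[
A=4t_1^2\sin^2\pi x_1,\qquad B=4t_2^2\sin^2\pi x_2,\qquad W=\sum_{i\ge2}2\cos2\pi x_i.
\]
As a $\Lambda$-periodic operator, $\Delta$ has the bands $\pm\sqrt A\pm\sqrt B$ in the square model, and $W\pm\sqrt A$ in the striped model. Its Bloch eigenvectors are plane waves. Hence $\Pi(\Delta-z)^{-1}\Pi$ is multiplication by the average $g_z(x)$ of $(\text{band}-z)^{-1}$ over the bands. Let $P_z$ be the product of the factors $(\text{band}-z)$, and set $D_z=P_z(1+i\lambda g_z)$. A direct computation gives
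\begin{align*}
&\text{square:}& g_z&=\frac{zs}{s^2-4AB},& D_z&=s^2-4AB+i\lambda zs,& s&=A+B-z^2;\\
&\text{striped:}& g_z&=\frac{s}{s^2-A},& D_z&=s^2-A+i\lambda s,& s&=W-z.
\end{align*}
Define
\[
S_z=-\frac{1+i\lambda g_z}{1-i\lambda g_z},\qquad[U_zf](x+\alpha)=S_z(x)f(x),\qquad c_N(z)=\ip1{U_z^N1}\quad(N\ge0).
\]
For $\Im z>0$ we have $\|S_z\|_\infty<1$. For real $E$ we have $S_E=-D_E/\overline{D_E}$ almost everywhere, so $U_E$ is a unitary weighted shift. We denote its measure $\nu$ by $\nu_E$.

Let $E$ be real, with $E\neq0$ in the square model. If $D_E(x)$ is real, then $s=0$, so $D_E(x)\le0$. Therefore
\[
\phi^E:=2\arg D_E\in(0,4\pi)
\]
is an even function which is real analytic away from the zeros of $D_E$, and $S_E=-e^{i\phi^E}$. The zero set is $\{s=AB=0\}$ in the square model and $\{s=A=0\}$ in the striped model. \emph{It is empty exactly when $|E|>E_c$.}

Call $E\in(-E_c,E_c)$ \emph{regular} if $E\neq0,\pm2t_1$ in the square model, and if $E$ is not a critical value of $W$ in the striped model. This excludes finitely many energies.

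\begin{lemma}\label{local}
Let $E$ be regular, $\phi=\phi^E$ and $\rho=|D_E|$.
\begin{itemize}
\item[(a)] One has $|\{\rho<r\}|\le Cr^{3/2}$, and $|\partial^\gamma\phi|\le C_\gamma\rho^{-|\gamma|}$ for all multi-indices $\gamma$.
\item[(b)] If $d=2$, then $D_E$ vanishes at $(0,\pm p)$, where $p=p(E)\in(0,\frac12)$ is smooth and $p'\ne0$. With $y=x_2-p$, the function $D_E$ is analytic in $(x_1^2,y,E)$ near $(0,p)$, and
\begin{equation}\label{normal}
D_E=i\beta(y+\omega x_1^2)+O\big((x_1^2+|y|)^2\big),\qquad\beta\in\R\setminus\{0\},\quad\Im\omega\neq0.
\end{equation}
In particular $\rho\asymp x_1^2+|y|$. There are no other zeros, except in the square model with $|E|<2t_1$. In that case there are two more zeros $(\pm\tilde p,0)$, of the same form with the coordinates exchanged.
\item[(c)] If $d\ge3$, then \eqref{normal} holds in $(x_1,x_2)$ for all $(x_3,\dots,x_d)$ in some open set.
\end{itemize}
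\end{lemma}
\begin{proof}
In the square model, $B(p)=E^2$, $\beta=\lambda EB'(p)$ and $i\beta\omega=4\pi^2t_1^2(i\lambda E-4E^2)$. In the striped model, $\beta=\lambda\partial_2W$ and $i\beta\omega=-4\pi^2$. By symmetry, $\partial_2W\ne0$ somewhere on $\{W=E\}$. This gives (b) and (c). The measure estimate follows from (b) in the square model, and from $\rho\asymp A+|W-E|$ in the striped model. The derivative bounds follow from $\phi=2\Im\log D_E$.
\end{proof}

\subsection{Dynamical duality}
Let $\mathcal C$ be multiplication by $e(\theta+\ip m\alpha)$ on $\ell^2(\Lambda)$. In the Fourier variable, $[\mathcal Cv](x)=e(\theta)v(x+\alpha)$. Since $(\tan t-i)/(\tan t+i)=-e^{2it}$, the sequence $v=(V+i\lambda)\Pi u$ satisfies
\begin{equation}\label{cayley}
2i\lambda\,\Pi u=v+\mathcal Cv,\qquad2V\Pi u=v-\mathcal Cv.
\end{equation}

\begin{lemma}\label{dyn}
Let $u\neq0$ solve $\HH_\theta u=Eu$, with $E\ne0$. Assume that $u\in\ell^2$, or that $|E|>E_c$ and $u$ is polynomially bounded. Then $v=(V+i\lambda)\Pi u$ is a nonzero $L^2$ function, respectively a nonzero distribution, and
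\begin{equation}\label{cohom}
S_E(x)v(x)=e(\theta)v(x+\alpha).
\end{equation}
If $|E|>E_c$ and $v$ is analytic, then $u$ decays exponentially.
\end{lemma}
\begin{proof}
We have $(\Delta-i\lambda\Pi-E)u=-v$, so $v$ is square summable or polynomially bounded along with $u$. The Bloch matrix of $\Delta-i\lambda\Pi-E$ has determinant $P_E(1-i\lambda g_E)=\overline{D_E}$. It is invertible almost everywhere, and has an analytic inverse if $|E|>E_c$. This shows that $v\ne0$ and proves the last claim. It also gives $\Pi u=-g_E(1-i\lambda g_E)^{-1}v$, where the multiplier equals $-P_Eg_E/\overline{D_E}$. Now \eqref{cayley} gives $\mathcal Cv=S_Ev$.
\end{proof}

\subsection{Spectral duality}
Let $\mu_\theta$ be the spectral measure of $\HH_\theta$ and $\delta_0$.

\begin{lemma}\label{measures}
As measures on $\R\times\T$,
\begin{equation}\label{identity}
\mu_\theta(dE)\,d\theta=\frac{\cos^2\pi\theta}{\pi\lambda}\,\nu_E(d\theta)\,dE.
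\end{equation}
\end{lemma}
\begin{proof}
Let $\Im z>0$, $u=(\HH_\theta-z)^{-1}\delta_0$ and $v=(V+i\lambda)\Pi u$. Then $\Pi u=g_z(\delta_0-V\Pi u)$. By \eqref{cayley}, this reads $(\mathcal C-S_z)v=-(1+S_z)\delta_0$. Put $w=e(-\theta)$ and $T=\mathcal C^{-1}S_z=wU_z$. Then $\|T\|<1$ and $v=-(1-T)^{-1}(w+T)\delta_0$. With $F=\ip{\delta_0}{(1-T)^{-1}\delta_0}=\sum_{N\ge0}w^Nc_N(z)$, we find
\[
u(0)=\frac{1+\bar w}{2i\lambda}\,v(0)=\frac i{2\lambda}\big(|1+w|^2F-(1+\bar w)\big).
\]
Setting $c_{-N}=\overline{c_N}$, we obtain
\[
\Im\ip{\delta_0}{(\HH_\theta-z)^{-1}\delta_0}=\frac{\cos^2\pi\theta}\lambda\sum_{N\in\Z}c_N(z)e(-N\theta).
\]
Take $z=E+i\epsilon$ and integrate against $f(E)e(k\theta)$, where $f\in C_c(\R)$. Only three of the coefficients $c_N$ contribute. Since $c_N(E+i\epsilon)\to c_N(E)$ boundedly as $\epsilon\to0$, the identity follows.
\end{proof}

\begin{proposition}\label{duality}
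One has $\sigma(\HH_\theta)=\R$. Let $I$ be an interval, and suppose that one of the following properties holds for $U_E$ for almost every $E\in I$: it has no singular spectrum; it has no absolutely continuous spectrum; it has no eigenvalues. Then, for almost every $\theta$, the operator $\HH_\theta$ has the same property in $I$.
\end{proposition}
\begin{proof}
For almost every $x$ the bands of $\Delta$ are distinct, and each Bloch eigenvector is nonzero on $\Lambda$. So the vectors $\Delta^k\delta_n$, with $k\ge0$ and $n\in\Lambda$, span a dense subspace. By induction on $k$, they have the same span as the vectors $\HH_\theta^k\delta_n$. Hence the spectral type of $\HH_\theta$ is determined by the spectral measures of the $\delta_{\kappa m}$, which are $\mu_{\theta+\ip m\alpha}$.

A measure $\mu_\theta(dE)\,d\theta$ is absolutely continuous, or singular, with respect to planar Lebesgue measure if and only if almost every $\mu_\theta$ is so. The same holds with the variables exchanged. Thus \eqref{identity} settles the first two properties.

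By \eqref{identity}, the measure $\int\mu_\theta\,d\theta$ has density $(1+\Re c_1(E))/(2\pi\lambda)$. Hence any fixed null set of energies has zero spectral projection for almost every $\theta$. By Lemma \ref{dyn}, a nonzero eigenvalue $E$ of $\HH_\theta$ is an energy at which $U_E$ has an eigenvalue. This settles the third property.

Finally, the density is positive for $E\neq0$, since $S_E\not\equiv-1$. The spectrum does not depend on $\theta$, because each $\HH_{\theta'}$ is a strong resolvent limit of translates of $\HH_\theta$. So it equals $\R$.
\end{proof}

\section{Anderson localization}

\begin{theorem}\label{AL}
Let $\alpha\in DC$. In both models and for every $\theta$, the operator $\HH_\theta$ has Anderson localization in $\{|E|>E_c\}$.
\end{theorem}
\begin{proof}
Spectrally almost every $E$ admits a nonzero polynomially bounded solution of $\HH_\theta u=Eu$ \cite{Be}. It suffices to show that such a solution decays exponentially when $|E|>E_c$.

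In this range $\phi^E$ is real analytic on $\T^d$. As $\alpha\in DC$, we can write $\phi^E(x)=\widehat{\phi^E}(0)+w(x+\alpha)-w(x)$ with $w$ real analytic. By \eqref{cohom}, the distribution $e^{-iw}v$ is an eigenvector of the translation by $\alpha$, so it is a multiple of a character. Thus $v$ is analytic, and Lemma \ref{dyn} applies.
\end{proof}

\section{Absolutely continuous spectrum}
In this section we consider the square model with $\alpha\in\YY$. Our aim is the following decay of correlations.

\begin{proposition}\label{decay}
There is $c>0$ such that the following holds for almost every $E\in(-2t_2,2t_2)$. For all large even $j$ and all $M\in[q_j^{1.9},q_{j+1}^{1.9}]$, there is a function $0\le\chi_M\le1$ with
\[
\|1-\chi_M\|_2\le M^{-c},\qquad|\ip{\chi_M}{U_E^N\chi_M}|\le M^{-1}\quad\text{for }M\le N\le4M.
\]
For almost every $E\in(-2t_1,2t_1)$, the same holds for large odd $j$.
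\end{proposition}

We use only (Y1) and the existence of the zeros $(0,\pm p)$, and not the inequality $t_1\le t_2$. The statement for odd $j$ therefore follows by exchanging the coordinates. Fix a regular energy $E$, and put $\phi=\phi^E$ and $f=\partial_2\phi$. By Lemma \ref{local}, $f\in L^1$. Since $f$ is odd, it has mean zero.

\subsection{Estimates for the derivative}

\begin{lemma}\label{modulus}
For small $h$, one has $\|f(\cdot+h)-f\|_1\le C\big(|h_1|\log(1/|h_1|)+|h_2|^{1/2}\big)$.
\end{lemma}
\begin{proof}
Write $D=D_E$. By \eqref{normal}, near each zero one of $\partial_1D$, $\partial_2D$ is $O(\rho^{1/2})$. So $|\partial_1D\,\partial_2D|\le C\rho^{1/2}$ everywhere.

Let $r=h_1^2+|h_2|$, and split $f=f'+f''$ with $f'=f\vartheta(\rho/r)$. Here $\vartheta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. From $f=2\Im(\partial_2D/D)$ we get
\[
|f'|\le C\rho^{-1},\qquad|\partial_1f''|\le C\rho^{-3/2},\qquad|\partial_2f''|\le C\rho^{-2}.
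\]
Lemma \ref{local}(a) gives $\|f'\|_1\le Cr^{1/2}$, $\|\partial_1f''\|_1\le C\log(1/r)$ and $\|\partial_2f''\|_1\le Cr^{-1/2}$. The claim follows.
\end{proof}

Next we compute $\bar f(x_2)=\int f(x_1,x_2)\,dx_1$. Let $\zeta$ be the Hurwitz zeta function, and let $\{t\}$ be the fractional part of $t$. With $\omega$ as in \eqref{normal}, define
\[
b_\pm=-2\Im\omega\int_\R\frac{\xi^2\,d\xi}{|\pm1+\omega\xi^2|^2},\qquad Z(t)=b_+\zeta(\tfrac12,\{t\})+b_-\zeta(\tfrac12,1-\{t\}).
\]
The numbers $b_\pm$ are nonzero, have the same sign, and depend smoothly on $E$. Hence
\begin{equation}\label{Z}
|Z''|\ge c\ \text{ on }(0,1),\qquad|Z'(t)|\le C\|t\|^{-3/2}.
\end{equation}

\begin{lemma}\label{rows}
Let $Y_q(x_2)=Z(qx_2-qp)-Z(-qx_2-qp)$. For almost every $x_2$, with a uniform error,
\[
\frac1q\sum_{a=0}^{q-1}\bar f(x_2+a/q)=q^{-1/2}Y_q(x_2)+O(1/q).
\]
\end{lemma}
\begin{proof}
Near $(0,p)$ put $f^0=2\Im(y+\omega x_1^2)^{-1}$. By \eqref{normal} and analyticity in $(x_1^2,y)$, we have $\partial_2(f-f^0)=O(\rho^{-1})$, which is integrable. Also, $\int_\R f^0dx_1=b_\pm|y|^{-1/2}$ for $\pm y>0$. The part of this integral over $|x_1|\ge\epsilon$ is smooth in $y$.

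Near the zeros $(\pm\tilde p,0)$, if they are present, $\partial_2D_E=O(\rho^{1/2})$. So $\partial_2f=O(\rho^{-1})$ is integrable there.

Since $\bar f$ is odd, it follows that $\bar f(x_2)-Z(x_2-p)+Z(-x_2-p)$ is an odd function of bounded variation. Its Riemann sums are $O(1/q)$. Finally, the multiplication formula for $\zeta$ gives $\sum_{a=0}^{q-1}Z(t+a/q)=q^{1/2}Z(qt)$.
\end{proof}

Put $\eta=0.001$.

\begin{lemma}\label{smallball}
For almost every $E$ and all large even $j$, the set $\{x_2:|Y_{q_j}(x_2)|\le q_j^{-\eta}\}$ has measure at most $q_j^{-\eta/4}$.
\end{lemma}
\begin{proof}
Let $q=q_j$. Divide a compact interval of regular energies into intervals $J$ of length $\asymp1/q$, and let $(x_2,E)$ be uniformly distributed on $\T\times J$. Since $p'\neq0$, the pair $(t,t')=(qx_2-qp,-qx_2-qp)$ has a bounded density on $\T^2$.

Freezing $b_\pm$ at a point of $J$ changes $Y_q$ by $O(1/q)$ in the mean. For the frozen function, \eqref{Z} gives $|\{t:|Z(t)-Z(t')|\le2\epsilon\}|\le C\epsilon^{1/2}$ for every $t'$. So $|Y_q|\le\epsilon$ has probability at most $C(\epsilon^{1/2}+(q\epsilon)^{-1})$. Take $\epsilon=q^{-\eta}$, and apply Markov's inequality and the Borel--Cantelli lemma in $E$.
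\end{proof}

\subsection{The shear}
Let $j$ be large and even. Put $q=q_j$, $Q=q_{j-1}q_j$ and $Y=Y_q$.

\begin{lemma}\label{shear}
With $w=Q^{-1}\sum_{n<Q}f_n$, one has
\[
f(x)=q^{-1/2}Y(x_2)+\xi(x)+w(x)-w(x+\alpha),\qquad\|\xi\|_1\le q^{-0.51},\qquad\|w\|_1\le q^{1.39}.
\]
\end{lemma}
\begin{proof}
The identity holds with $\xi=Q^{-1}f_Q-q^{-1/2}Y$. By coprimality, the points $n(p_{j-1}/q_{j-1},p_j/q_j)$, $0\le n<Q$, form the grid $(q_{j-1}^{-1}\Z\times q_j^{-1}\Z)/\Z^2$. They differ from the points $n\alpha$ by at most $q_j/q_{j+1}$ in the first coordinate and $q_{j-1}/q_{j+2}$ in the second.

Apply Lemma \ref{modulus} to replace the orbit by the grid, and again to replace the Riemann sum in $x_1$ by the integral. The total error in $L^1$ is at most $q^{-1/\tau+o(1)}$. Lemma \ref{rows} then gives the bound for $\xi$.

Now apply the same argument to $Q'=q_{j-2}q_{j-1}$, replacing both Riemann sums by integrals. The grid has mesh $(q_{j-1}^{-1},q_{j-2}^{-1})$, and the orbit differs from it by at most $(q_{j-2}/q_{j+1},q_{j-1}/q_j)$. As $\int f=0$, we obtain $\|f_{Q'}\|_1\le CQ'q_{j-2}^{-1/2}$. Cutting into blocks of length $Q'$, we get for $n<Q$
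\[
\|f_n\|_1\le CQq_{j-2}^{-1/2}+CQ'\le q^{1+\tau^{-1}-\tau^{-2}/2+o(1)}\le q^{1.39}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Let $E$ satisfy Lemma \ref{smallball}. For large $j$ we have $q^{1.9}\le M\le q^{3.71}$, $Q\le M$ and $q_{j+2}\ge q^{3.8}$. Put $\ell=M^{-0.68}$. Let $\mathcal G$ be the set of $x$ satisfying:
\begin{itemize}
\item[(G1)] $|Y(x_2)|\ge q^{-\eta}$, and $\|q(x_2\pm p)\|\ge q^{-\eta}$ for both signs.
\item[(G2)] $\sum_{0\le n\le4M}|\xi(x+n\alpha)|\le Mq^{-0.505}$ and $|w(x)|\le q^{1.395}$.
\item[(G3)] $\sum_{0\le n\le4M}\rho(x+n\alpha)^{-2}\le\ell^{-2}$.
\end{itemize}
By Lemma \ref{local}(a), $|\{\rho<\ell\}|\le C\ell^{3/2}$ and $\int_{\rho\ge\ell}\rho^{-2}\le C\ell^{-1/2}$. So (G3) fails on a set of measure at most $CM\ell^{3/2}=CM^{-0.02}$. With Lemmas \ref{smallball} and \ref{shear}, this gives $|\T^2\setminus\mathcal G|\le M^{-2c}$ for an absolute constant $c>0$.

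Under (G3), each $\rho(x+n\alpha)$ is at least $\ell$. Since $\rho$ is Lipschitz, these numbers change by at most a factor $2$ when $x$ moves by $2c_0\ell$, for a small $c_0>0$. Thus, within distance $2c_0\ell$ of $\mathcal G$,
\begin{equation}\label{higher}
|\partial_2^m\phi_N|\le C_m\ell^{-m}\quad(m\ge2,\ N\le4M),\qquad|\partial_2w|\le C\ell^{-2}.
\end{equation}
Let $\chi=\chi_M$ be the convolution in $x_2$ of $1_{\mathcal G}$ with a smooth probability density of scale $\ell$, supported in $[-c_0\ell,c_0\ell]$. Then $\|1-\chi\|_2\le M^{-c}$ and $|\partial_2^m\chi|\le C_m\ell^{-m}$.

Let $M\le N\le4M$, and suppose that $\chi(x)\chi(x+N\alpha)\ne0$. There are points $x',x''\in\mathcal G$ obtained from $x$ and $x+N\alpha$ by moving the second coordinate by at most $c_0\ell$. By Lemma \ref{shear},
\[
f_N(x')=q^{-1/2}\sum_{n<N}Y(x_2'+n\alpha_2)+\xi_N(x')+w(x')-w(x'+N\alpha).
\]
The function $Y$ has period $1/q$, and $nq|\alpha_2-p_j/q|\le4M/q_{j+2}\le4q^{-0.09}$. By (G1) and \eqref{Z}, each term of the sum differs from $Y(x_2')$ by $O(q^{-0.09+3\eta/2})$. So the first term on the right has modulus at least $\frac12Mq^{-0.501}$.

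By (G2) and \eqref{higher}, the other terms total at most $Mq^{-0.505}+2q^{1.395}+C/\ell$. Moreover, $|f_N(x)-f_N(x')|\le C/\ell$. Since $Mq^{-0.501}\ge\max(q^{1.399},M^{0.736})$, we conclude that
\begin{equation}\label{first}
|\partial_2\phi_N(x)|=|f_N(x)|\ge M^{0.05}\ell^{-1}.
\end{equation}
Finally,
\[
\ip\chi{U_E^N\chi}=(-1)^N\int\chi(x)\chi(x+N\alpha)e^{i\phi_N(x)}\,dx.
\]
By \eqref{higher} and \eqref{first}, each integration by parts in $x_2$ gains a factor $CM^{-0.05}$. Integrating by parts $21$ times proves the proposition.
\end{proof}

\begin{corollary}\label{acU}
Let $\alpha\in\YY$. Then $U_E$ has purely absolutely continuous spectrum for almost every $E\in(-2t_1,2t_1)$, and no eigenvalues for almost every $E\in(-2t_2,2t_2)$.
\end{corollary}
\begin{proof}
For $|E|<2t_1$, the windows in Proposition \ref{decay} cover all large $M$, and Lemma \ref{accrit} applies. For $|E|<2t_2$, we get $\max_{M\le N\le4M}|c_N(E)|\to0$ along a sequence $M\to\infty$. By Wiener's lemma, $\nu_E$ has no atoms. Apply Lemma \ref{purity}.
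\end{proof}

\section{Singular continuous spectrum}

\subsection{Absence of point spectrum}

\begin{proposition}\label{nopp}
In both models, for almost every $\alpha$, the operator $U_E$ has no eigenvalues for almost every $E\in(-E_c,E_c)$.
\end{proposition}
\begin{proof}
By Lemma \ref{purity} and Wiener's lemma, the existence of an eigenvalue is a measurable condition on $(E,\alpha)$. By Fubini's theorem we may fix a regular $E$. Suppose that $U_E$ has an eigenfunction for all $\alpha$ in a set $\mathcal A$ of rationally independent vectors with $|\mathcal A|>0$.

For small $\ell$, put $X=\phi(\cdot+\ell\ee_2)-2\phi+\phi(\cdot-\ell\ee_2)$ and $\Upsilon=e^{iX}-1$. We claim that
\begin{equation}\label{Ups}
\|\Upsilon\|_1\le C\ell^{3/2},\qquad\|\Upsilon\|_2^2\ge c\ell^{3/2}.
\end{equation}
The first bound follows from $|\Upsilon|\le C\min(1,\ell^2\rho^{-2})$ and Lemma \ref{local}(a).

For the second, set $x_1=\ell^{1/2}\xi$ and $y=\ell t$ in \eqref{normal}. For $\xi\neq0$, the function $X$ converges to the second difference in $t$, with step $1$, of $2\arg(t+\omega\xi^2)$. This second difference is continuous and tends to $0$ at infinity. It is not identically zero, because $\arg(t+\omega\xi^2)$ is bounded and strictly monotone. So the limit of $\Upsilon$ is nonzero on an open set, and Fatou's lemma gives the second bound.

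Write $\Upsilon^{(n)}=\Upsilon(x+n\alpha)$. Since $|1+\Upsilon|=1$, we have $\Re\Upsilon=-|\Upsilon|^2/2$ and
\[
\Big|e^{iX_N}-1-\sum_{n<N}\Upsilon^{(n)}\Big|\le\sum_{m<n<N}|\Upsilon^{(m)}||\Upsilon^{(n)}|.
\]
For $m\ne n$, the points $x+m\alpha$ and $x+n\alpha$ are independent when $(x,\alpha)$ is uniform on $\T^d\times\T^d$. Taking $\ell=(\epsilon/N)^{2/3}$ and using \eqref{Ups}, we get
\begin{equation}\label{lower}
\int_{\mathcal A}\int_{\T^d}(1-\cos X_N)\,dx\,d\alpha\ge c\epsilon|\mathcal A|-C\epsilon^2.
\end{equation}
Fix $\epsilon>0$ so that the right side is positive.

For $\alpha\in\mathcal A$, an eigenfunction $v$ has constant modulus by ergodicity. The eigenvalue equation gives
\[
e^{iX_N(x)}=\frac{\Xi(x+N\alpha)}{\Xi(x)},\qquad\Xi=\frac{v(\cdot+\ell\ee_2)\,v(\cdot-\ell\ee_2)}{v^2}.
\]
As $N\to\infty$, we have $\ell\to0$, so $\Xi\to1$ in $L^2$. By dominated convergence, the left side of \eqref{lower} tends to $0$. This is a contradiction.
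\end{proof}

\subsection{Balanced frequencies}
From now on $d=2$. Put $|n|_*=n_1^2+|n_2|$. The number of $n$ with $|n|_*\le r$ is $O(r^{3/2})$ for $r\ge1$. For $n\ne0$, set
\[
a_N(n)=|n|_*^{-3}\Big|\sum_{k<N}e(k\ip n\alpha)\Big|^2\le C|n|_*^{-3}\min\Big(N,\frac{\|\ip n{N\alpha}\|}{\|\ip n\alpha\|}\Big)^2.
\]
Given $M$, put $R=M^{2/3}$ and $\BB_L=\{n:|n|_*\le LR,\ \|\ip n\alpha\|\le L/M\}$.

\begin{definition}
A rationally independent $\alpha$ is \emph{balanced} if there are $c>0$ and a sequence of pairs $(M,N)$, with $M\ge N\to\infty$, along which:
\begin{itemize}
\item[(B1)] $\|\ip n\alpha\|\ge c/M$ for $0<|n|_*\le cR$.
\item[(B2)] $\lim_{\delta\to0}\limsup\sum_{0<|n|_*\le\delta R}a_N(n)=0$.
\item[(B3)] For every $L$, $\ \inf\{|n_2|:0\ne n\in\BB_L\}\to\infty$.
\end{itemize}
\end{definition}

\begin{lemma}\label{tight}
Along such a sequence, $\#\BB_L\le C_L$, $\ \limsup\sum_{n\ne0}a_N(n)<\infty$, and
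\[
\lim_{L\to\infty}\limsup\sum_{n\notin\BB_L}a_N(n)=0.
\]
\end{lemma}
\begin{proof}
Tile the plane by rectangles of size $c'R^{1/2}\times c'R$, with $c'$ small. By (B1), within one rectangle the numbers $\ip n\alpha$ are $c/M$-separated modulo $1$. This bounds $\#\BB_L$. It also shows that one rectangle contributes at most $CM^2=CR^3$ to $\sum|n|_*^3a_N(n)$. At most $CR^3/L$ of this comes from the $n$ with $\|\ip n\alpha\|>L/M$.

The region $|n|_*\le2^iR$ meets $O(2^{3i/2})$ rectangles, for $i\ge0$. Thus the range $|n|_*>LR$ contributes $O(L^{-3/2})$ to $\sum a_N(n)$. The range $\delta R<|n|_*\le LR$ contributes $O(\delta^{-3})$, of which $O(\delta^{-3}/L)$ comes from outside $\BB_L$. The remaining range is controlled by (B2).
\end{proof}

\begin{lemma}\label{balanced}
Almost every $\alpha\in\T^2$ is balanced, and so is every $\alpha\in\YY$.
\end{lemma}
\begin{proof}
We estimate the sum in (B2) over dyadic shells $r\le|n|_*<2r$ with $r\le\delta R$. Two points of a shell satisfy $|n-n'|_*\le8r$. We also use that $\sum\|t\|^{-2}\le Ch^{-2}$ when the sum runs over an $h$-separated set of points $t$ with $\|t\|\ge h$.

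\textbf{Case 1: typical $\alpha$.} For given $M$, the condition
\begin{equation}\label{typ}
\|\ip n\alpha\|\ge\epsilon M^{-1/6}|n|_*^{-5/4}\qquad\text{for }0<|n|_*\le R
\end{equation}
fails on a set of measure at most $C\epsilon$. By Fatou's lemma, almost every $\alpha$ satisfies \eqref{typ} for some $\epsilon>0$ and infinitely many $M$. This gives (B1).

By Minkowski's theorem, there is $1\le N\le M$ with $\|N\alpha_1\|\le R^{-1/2}$ and $\|N\alpha_2\|\le R^{-1}$. Necessarily $N\to\infty$. On a shell we have $\|\ip n{N\alpha}\|\le C(r/R)^{1/2}$. By \eqref{typ}, the shell contributes at most
\[
Cr^{-3}\,(r/R)\,M^{1/3}r^{5/2}=C(r/R)^{1/2}.
\]
This gives (B2). By the Borel--Cantelli lemma, almost every $\alpha$ satisfies $\|\ip n\alpha\|\ge c(n_2)(1+|n_1|)^{-2}$ for all $n\ne0$. Since $n_1^2\le LM^{2/3}$ on $\BB_L$, this gives (B3).

\textbf{Case 2: $\alpha\in\YY$.} Take $M=N=q_{j+2}$ with $j$ even. Then $q_j=N^{\tau^{-2}+o(1)}$ and $q_{j+1}=N^{\tau^{-1}+o(1)}$. Condition (B3) follows from the last statement of Lemma \ref{lemY}, because $N^{1/3}=o(q_{j+1})$ and $q_jq_{j+1}=o(N)$.

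Let $0<|n|_*\le R/8$. If $n_1=0$, then $\|\ip n\alpha\|\ge1/(2N)$. If $n_1\ne0$, then (Y2) gives
\begin{equation}\label{sep}
q_j\|\ip n\alpha\|\ge\|n_1q_j\alpha_1\|-|n_2|/N\ge\tfrac18N^{-1/3}.
\end{equation}
This proves (B1).

It remains to check (B2). Since $\|N\alpha_2\|\le1/q_{j+4}$, the terms with $n_1=0$ contribute at most $C(N/q_{j+4})^2\log N\to0$. For $n_1\neq0$ in a shell, (Y2) gives
\[
a_N(n)\le Cr^{-2}q_{j+1}^{-2}\|\ip n\alpha\|^{-2}.
\]
If $r\le N^{0.09}$, the Diophantine condition shows that these terms contribute at most $Cr^{10}q_{j+1}^{-2}\le N^{-0.1}$.

If $r>N^{0.09}$, cut the shell into $O(1+r/q_j)$ pieces, on each of which $n_2$ varies by less than $q_j$. Within a piece, the numbers $\ip n\alpha$ are $(8q_jN^{1/3})^{-1}$-separated. This follows from \eqref{sep} and from $\|k\alpha_2\|\ge1/(2q_j)$ for $0<|k|<q_j$. As $q_jN^{1/3}/q_{j+1}\le N^{0.084}$, the contribution is at most
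\[
Cr^{-2}N^{0.168}(1+r/q_j)\le N^{-0.01}.
\]
There are $O(\log N)$ shells, so (B2) holds.
\end{proof}

\subsection{Absence of absolutely continuous spectrum}

\begin{proposition}\label{noac}
Let $\alpha$ be balanced. Let $I=\{2t_1<|E|<2t_2\}$ in the square model, and $I=(-2,2)$ in the planar striped model. Then $U_E$ has no absolutely continuous spectrum for almost every $E\in I$.
\end{proposition}
\begin{proof}
By Lemma \ref{purity} and the Riemann--Lebesgue lemma, it suffices to show that the set $\mathcal N=\{E\in I:c_N(E)\to0\}$ is null. Suppose it is not, and let $E_0\in I$ be a density point of $\mathcal N$. For $E$ near $E_0$, the only zeros of $D_E$ are $(0,\pm p(E))$.

\textbf{Step 1: separating the two zeros.} Choose $\vartheta\in C^\infty(\T)$ with $\vartheta(t)+\vartheta(-t)=1$ and $\vartheta=1$ near $p(E_0)$. Put $\psi^E(x_1,y)=\vartheta(p+y)\phi^E(x_1,p+y)$, where $p=p(E)$. Since $\phi^E$ is even,
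\[
\phi^E(x)=\psi^E(x-p\ee_2)+\psi^E(-x-p\ee_2).
\]
The function $\psi^E$ is smooth away from the origin. By Lemma \ref{local}(b), both $\psi=\psi^E$ and $\psi=\partial_E\psi^E$ satisfy
\[
|\partial_1^a\partial_2^b\psi|\le C_{a,b}(x_1^2+|y|)^{-a/2-b}.
\]
Decompose $\psi$ smoothly into pieces supported on $x_1^2+|y|\asymp2^{-i}$. By integration by parts, the $i$th piece has Fourier coefficients at most $C2^{-3i/2}\min(1,2^{2i}|n|_*^{-2})$. Summing over $i$ gives $|\widehat\psi(n)|\le C|n|_*^{-3/2}$.

Let $N$ run through the balanced sequence. Put $\Psi=\psi^{E_0}_N-N\widehat{\psi^{E_0}}(0)$ and $F=e^{i\Psi}$. Then $|\widehat\Psi(n)|^2\le Ca_N(n)$. By Lemma \ref{tight}, $\psi^E_N$ differs from $\Psi$ by a constant plus a function of $L^2$ norm $O(|E-E_0|)$. Hence, uniformly in $N$,
\begin{equation}\label{conv}
|c_N(E)|=|G(-2p(E))|+O(|E-E_0|),\qquad G(t)=(F*F)\big(t\ee_2-(N-1)\alpha\big).
\end{equation}

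\textbf{Step 2: concentration of $\widehat F$.} Given $\epsilon>0$, Lemma \ref{tight} provides $L$ such that, for large $N$, the projection $\Psi'$ of $\Psi$ to the frequencies in $\BB_L$ satisfies $\|\Psi-\Psi'\|_2\le\epsilon$ and $\|\Psi'\|_\infty\le C_L$. A Taylor polynomial in $\Psi'$, of degree $k$ independent of $N$, approximates $e^{i\Psi'}$ uniformly within $\epsilon$. Its frequencies lie in $\BB_{k^2L}$. So there is $L(\epsilon)$ such that, for large $N$,
\begin{equation}\label{conc}
\sum_{n\notin\BB_{L(\epsilon)}}|\widehat F(n)|^2\le4\epsilon^2.
\end{equation}
Take $\epsilon=1/4$ and use $\|F\|_2=1$. We obtain $n^*=n^*(N)\in\BB_{L(1/4)}$ with $|\widehat F(n^*)|^2\ge c_1$, where $c_1>0$ is independent of $N$.

\textbf{Step 3: averaging over the energy.} We have
\[
G(t)=\sum_n\widehat F(n)^2e\big(-(N-1)\ip n\alpha\big)e(n_2t).
\]
Average $G(t)e(-n_2^*t)$ over a fixed interval $J'$. For $L\ge L(1/4)$ and $n\in\BB_L\setminus\{n^*\}$, the difference $n-n^*$ is a nonzero element of $\BB_{4L}$. By (B3), these terms contribute $o(1)$ in total. By \eqref{conc}, the terms outside $\BB_L$ contribute arbitrarily little when $L$ is large. Hence
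\[
\liminf\frac1{|J'|}\int_{J'}|G|\,dt\ge c_1.
\]
Since $p'(E_0)\neq0$, it follows from \eqref{conv} that, for all small intervals $J$ centered at $E_0$,
\[
\liminf\frac1{|J|}\int_J|c_N(E)|\,dE\ge\frac{c_1}2.
\]
By dominated convergence, the left side is at most $|J\setminus\mathcal N|/|J|$. This contradicts the choice of $E_0$.
\end{proof}

\section{Proof of the main theorems}
Every $\alpha\in\YY$ and almost every $\alpha\in\T^d$ is Diophantine. So Theorem \ref{AL} gives all the localization statements, and Proposition \ref{duality} gives $\sigma(\HH_\theta)=\R$. By Proposition \ref{duality}, it remains to identify the spectral type of $U_E$ for almost every $E\in(-E_c,E_c)$.

\medskip\noindent\textbf{Proof of Theorems \ref{thmI} and \ref{thmIII}:}
By Corollary \ref{acU}, $U_E$ is purely absolutely continuous for almost every $E$ with $|E|<2t_1$. For almost every $E$ with $2t_1<|E|<2t_2$, it has no eigenvalues by the same corollary. It has no absolutely continuous spectrum there by Lemma \ref{balanced} and Proposition \ref{noac}.\qed

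\medskip\noindent\textbf{Proof of Theorems \ref{thmII} and \ref{thmd}:}
For almost every $\alpha$, Proposition \ref{nopp} excludes eigenvalues of $U_E$ for almost every $E\in[-E_c,E_c]$. When $d=2$, Lemma \ref{balanced} and Proposition \ref{noac} exclude absolutely continuous spectrum on the stated sets.\qed

\end{document}
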